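\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\newcommand{\B}{\mathcal B}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\F}{\mathsf F}
\newcommand{\sy}{\mathsf s}
\newcommand{\al}{\mathsf a}
\newcommand{\ca}{{\cap}}
\newcommand{\cu}{{\cup}}

\begin{document}
\title[Representation type of periplectic $q$-Brauer algebras]{Representation type of the blocks of periplectic $q$-Brauer algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the representation type of every block of the periplectic $q$-Brauer algebra $\B_{q,l}$ over an algebraically closed field of characteristic not $2$, with no restriction on $q$ or $l$. Up to Morita equivalence, exactly eleven algebras occur as blocks which are not wild. Six are of finite type and five are tame, and we give their quivers and relations. This sharpens the theorem of Rui and Song \cite{RS} on blocks and non-semisimplicity, and it covers the periplectic Brauer algebras as the case $q=1$.
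\end{abstract}
\maketitle

\section{Introduction}
Periplectic Brauer algebras come from Moon's work on tensor representations of the Lie superalgebra $\mathfrak p_n$ \cite{Moon}, and their diagram category is due to Kujawa and Tharp \cite{KT}. In characteristic zero, Coulembier showed that the blocks are indexed by $2$-cores and found the quivers and relations in degrees at most four \cite{Col}. Decomposition numbers were then obtained in \cite{CE}, and a related diagrammatic model was developed in \cite{Ne}. The blocks in odd characteristic were found by Barbier, Cox and De Visscher \cite{BCV}.

The quantum algebras $\B_{q,l}$ were defined in \cite{AGG}. Rui and Song \cite{RS} realized them as endomorphism algebras in a monoidal supercategory $\B$, which has an affine version \cite{BSc}. Let $e$ be the quantum characteristic of $q^2$. By \cite[Theorem~8.5]{RS}, the blocks of $\B_{q,l}$ are indexed by $2$-cores when $e>l$, and $\B_{q,l}$ is not semisimple for any $l\ge2$. One would like to know how far from semisimple each block is. For Hecke algebras the answer is the classification into finite, tame and wild blocks \cite{EN,Ar}. Our purpose is to obtain this classification for $\B_{q,l}$, for all $q$ and $l$. We know of no earlier classification of this kind, even for $q=1$.

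The answer is as follows. Write $l=r(r+1)/2+2w$. The partitions with $2$-core $(r,r-1,\dots,1)$ form a block, said to have weight $w$, unless $e$ is odd and $2w+\max(2r-1,0)\ge e$. Such a block is simple if $w=0$. If $w=1$, it is tame for $e=2$ and of finite type otherwise. If $w=2$, it is wild for $e\in\{2,4\}$. For other $e$ it is tame when $r\ge1$ and $e$ divides $2r$ or $2r+2$, and of finite type otherwise. If $w\ge3$, it is wild. When $e$ is odd and $l\ge e$, the remaining partitions form one more block. It is of finite type for $(e,l)=(3,3)$, tame for $(e,l)=(3,4)$, and wild otherwise. Our main result, Theorem~\ref{main}, also gives the basic algebra of every block which is not wild.

The description of the blocks is a preliminary step. For $q=1$ it is the theorem of \cite{BCV}, and as in that paper we argue by reduction from the generic case. The central step is a computation in a six-dimensional module for an affine Hecke algebra. It shows that a block of weight two can differ from the generic one, even in its decomposition matrix, although all of its partitions are $e$-cores. This produces the two infinite families of tame blocks of weight two. We do not determine the decomposition matrices of the wild blocks.

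Section~2 collects the tools, and section~3 describes the blocks. In section~4 we define eleven algebras and find their representation type. We identify them with blocks in section~5, and prove in section~6 that all other blocks are wild. The classification is stated in section~7.

\section{The periplectic $q$-Brauer category and its representations}
Let $\Bbbk$ be an algebraically closed field of characteristic not $2$, let $q\in\Bbbk^\times$ and $l\ge1$. Put $[n]=q^{n-1}+q^{n-3}+\dots+q^{1-n}$ and $[-n]=-[n]$. Let $e$ be the least positive integer with $[e]=0$, or $\infty$ if there is none. Modules are right modules and paths are composed from left to right. We write $i|j|\cdots$ for a uniserial module with factors $i,j,\dots$ from the head down.

\subsection{Standard modules}
By the proof of \cite[Theorem~2.9]{RS}, the morphism spaces of $\B$ are free over $\mathbb Z[q,q^{-1}]$, with bases indexed by Brauer diagrams. So we may allow $q^2=1$. Let $A$ be the algebra with $1_aA1_b=\Hom_\B(b,a)$, and write $M_k=M1_k$ for an $A$-module $M$.

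We number the strands from right to left, so the Hecke algebra $H_k$ is embedded in $H_{k+2}$ by $1_2\otimes-$. We abbreviate $\ca\otimes1_k$ and $\cu\otimes1_k$ to $\ca$ and $\cu$. They commute with $H_k$. With $T=T_{k+1}$ and $\sigma=T_kT_{k-1}T_{k+1}T_k$, the defining relations of $\B$ give
\begin{equation}\label{rel}
T\cu=q\cu,\quad \ca T=-q^{-1}\ca,\quad \ca\cu=0,\quad \ca T_k\cu=-q,\quad \ca\sigma\cu=-\cu\ca .
\end{equation}
Let $\triv=S^{(2)}$ and $\sgn=S^{(1,1)}$ be the $H_2$-modules on which $T_1$ acts by $q$ and $-q^{-1}$. The induction product of Hecke modules is denoted by $\circ$.

Let $A_l=\bigoplus1_aA1_b$, summed over $a,b\in\{l,l-2,\dots\}$, so that $\B_{q,l}=1_lA_l1_l$. The triangular decomposition of $A$ has the following consequences; see \cite[\S5, Lemma~6.6]{RS} and \cite{BS}, and \cite{Col,BCV} for $q=1$.
\begin{itemize}
\item[(S1)] There are exact functors $\Delta,\nabla$ from $H_n$-modules to $A_l$-modules, with $\Delta(V)_k=0$ for $k<n$ and $\Delta(V)_{n+2f}\cong V\circ\Hom_\B(2f,0)$. If $D$ is simple, then $\Delta(D)$ has a simple head $L(D)$, which is the socle of $\nabla(D)$. These are all the simple modules. We call $D$ a vertex of \emph{degree} $n$. The other factors of $\Delta(D)$ have larger degree.
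\item[(S2)] There is a duality with $\Delta(D)^*\cong\nabla(D^*)$ and $L(D)^*\cong L(D^*)$. The modules $(S^\lambda)^*$ and $S^{\lambda^t}$ have the same composition factors.
\item[(S3)] Let $Y_D$ be the projective cover of $D$. The projective cover $P(D)$ of $L(D)$ has a filtration in which $\Delta(Y_{D'})$ occurs $[\nabla(D'):L(D)]$ times, with the smaller degrees lower down.
\item[(S4)] $L(D)_l=0$ if and only if $D$ has degree $0$. Thus the basic algebra of $\B_{q,l}$ is the idempotent truncation of that of $A_l$ which omits the vertex $\emptyset$.
\end{itemize}
If $\lambda$ is an $e$-core, then $S^\lambda$ is simple and projective, and we denote this vertex by $\lambda$.

\begin{Lemma}\label{first}
Let $D$ have degree $n\le l-2$. Then $L(D)_{n+2}$ is the image of a homomorphism $\omega_D:D\circ\sgn\to D\circ\triv$, which is nonzero if $n>0$. If $D'$ has degree $n+2$, then $[\Delta(D):L(D')]=[\ker\omega_D:D']$. If $l=n+2$, each copy of $D'$ in the head of $\ker\omega_D$ gives arrows $D\to D'$ and $D'^*\to D^*$ in the quiver of $A_l$.
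\end{Lemma}
\begin{proof}
Take the degree $n+2$ part of the canonical map $\Delta(D)\to\nabla(D)$, and use (S1), (S2) and (S4). If $l=n+2$, then $\ker\omega_D$ is the whole radical of $\Delta(D)$.
\end{proof}

\begin{Lemma}\label{basis}
Suppose that all vertices of degree less than $l$ in a block of $A_l$ are projective Hecke modules. For each such $D$, choose paths starting at $D$ which give a basis of $\Delta(D)$, and paths ending at $D$ which give a basis of the linear dual of $\nabla(D)$. The products of the latter with the former, together with lifts of a basis of the quotient coming from $H_l$, form a basis of the basic algebra.
\end{Lemma}
\begin{proof}
The ideals generated by the vertices of degree at most $n$, for $n<l$, begin a heredity chain. Its layers are sums of the bimodules $\Hom_\Bbbk(\nabla(D),\Bbbk)\otimes\Delta(D)$.
\end{proof}

Recall that the blocks of $H_n$ are given by $e$-cores \cite{Ma}. A block of $e$-weight one is the Brauer tree algebra of a line, see \cite{EN}. For $e=2$ its basic algebra is $\Bbbk[x]/(x^2)$. For $e\ge3$ we number its simple modules $1,\dots,e-1$ so that its Specht modules, in decreasing dominance order, have factors $\{1\},\{1,2\},\dots,\{e-1\}$. Then $Y_i$ has head and socle $i$, and heart $(i-1)\oplus(i+1)$, where $0$ and $e$ are omitted. A nonzero map $Y_i\to Y_{i-1}$ has kernel $(i+1)|i$ if $i<e-1$, and kernel $i$ if $i=e-1$.

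\subsection{Reduction from the generic case}
Let $\mathcal O=\Bbbk[[\pi]]$, with parameter $q(1+\pi)$, and let $K$ be an algebraic closure of its field of fractions. Over $K$ we have $e=\infty$. Let $\Sigma^+(l)$ be the set of partitions of $l,l-2,\dots$, and put $C(\lambda)=\Delta(S^\lambda)_l$. In an up-down tableau, give a step the \emph{label} $c$ if it adds a node of content $c$, and $c-1$ if it removes one. We use three results over $K$.
\begin{itemize}
\item[(G1)] If $|\mu|=|\lambda|+2$, then $[\Delta(\lambda):L(\mu)]$ is $1$ if $\mu/\lambda$ is a vertical domino and $0$ otherwise \cite[Corollary~6.7, Lemmas~8.1--8.2]{RS}.
\item[(G2)] The blocks of $\B_{q,l}$ are given by $2$-cores \cite[Theorem~8.5]{RS}.
\item[(G3)] The joint eigenvalues of the Jucys--Murphy elements on $C(\lambda)$ are the tuples $(q^{c_i}[c_i])_i$, where $(c_i)$ is the label sequence of an up-down tableau of length $l$ and shape $\lambda$ \cite[Theorem~7.8]{RS}.
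\end{itemize}
The Jucys--Murphy elements are defined over $\mathcal O$, so (G3) also holds over $\Bbbk$. Note that $q^c[c]$ determines $c$ modulo $e$. Reducing a composition series, with $l$ equal to the degree $k$ of $D$, we obtain
\begin{equation}\label{red}
[\Delta(S^\lambda):L(D)]\ \ge\ \sum_{\mu\vdash k}[\Delta(\lambda):L(\mu)]_K\,[S^\mu:D].
\end{equation}

The three-dimensional $H_4$-module $N=\Hom_\B(4,0)$ is a reduction of $S^{(2,1,1)}$. Indeed, over $K$ the module $\Delta(\emptyset)$ has the factor $L(1,1)$, and $L(1,1)_4=S^{(2,1,1)}$ by Lemma~\ref{first}.

\subsection{Criteria for representation type}
In our conclusions, ``tame'' excludes finite type. An algebra is wild if a quotient or an idempotent truncation is wild, and a degeneration of a wild algebra is wild \cite{Ge}.

The Tits form of a triangular algebra is $\chi=\sum x_i^2-\sum x_ix_j+\sum x_ix_j$. The second sum is over the arrows $i\to j$ and the third is over a minimal set of relations from $i$ to $j$. An algebra satisfying the separation condition is of finite type if and only if $\chi>0$ on nonzero non-negative vectors \cite{Bo}, \cite[IX.4.5]{ASS}. A tree algebra is not wild if and only if $\chi\ge0$ on non-negative vectors \cite{Br}.

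A connected graph is called wild if it is neither Dynkin nor Euclidean. The \emph{separated graph} of a quiver has an edge joining $i$ to a second copy $j'$ of $j$ for every arrow $i\to j$. The next lemma is a form of the radical embedding technique, cf.\ \cite{EHIS}.

\begin{Lemma}\label{crit}
Let $\Gamma$ be a basic algebra.
\begin{itemize}
\item[(1)] Suppose that a homomorphism $\Gamma\to\Gamma'$ of basic algebras maps $\rad\Gamma$ onto $\rad\Gamma'$. If $\Gamma'$ is wild, or of infinite type, then so is $\Gamma$.
\item[(2)] If the separated graph of $\Gamma$ has a wild subgraph, then $\Gamma$ is wild.
\item[(3)] Suppose that all paths of length two with middle vertex $i$ vanish. Then splitting $i$ into a sink and a source preserves the representation type.
\item[(4)] Suppose that a $\Gamma$-module has a basis indexed by an oriented tree $Q$. Assume that each basis vector lies at one vertex of $\Gamma$ and generates the span of the basis vectors reachable from it, and that distinct arrows of $Q$ lie over distinct ordered pairs of vertices. Then the action gives a homomorphism $\Gamma\to\Bbbk Q$ as in \textup{(1)}.
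\end{itemize}
\end{Lemma}
\begin{proof}
In (1) we may assume that $\Gamma\subset\Gamma'$, with common radical $J$. Let $\varepsilon_i$ be the vertex idempotents of $\Gamma'$. The element $\sum\varepsilon_i\otimes\varepsilon_i\in\Gamma'\otimes_\Gamma\Gamma'$ commutes with $\Gamma'$. So for a $\Gamma'$-module $X$ the map $X\otimes_\Gamma\Gamma'\to X$ splits, and its kernel is killed by $J$. If $X$ is indecomposable and not simple, its socle lies in $XJ$, so $X$ has no simple summand over $\Gamma$. Hence $X$ remains indecomposable over $\Gamma$ and is determined by its restriction. This proves (1).

Both (2) and (3) follow from (1). In (3), note also that every $\Gamma$-module is a restriction: place the sum of the images of the incoming arrows at the sink, and a complement at the source. In (4), $\Gamma$ acts through the incidence algebra $\Bbbk Q$. The image of $\rad\Gamma$ lies in $\rad\Bbbk Q$ and contains each arrow modulo $\rad^2\Bbbk Q$, so it equals $\rad\Bbbk Q$.
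\end{proof}

\section{Blocks for arbitrary parameters}
Let $\rho_r=(r,r-1,\dots,1)$. If $l=|\rho_r|+2w$ with $w\in\mathbb N$, the \emph{class} $(r,w)$ is the set of partitions in $\Sigma^+(l)$ with $2$-core $\rho_r$. We call it \emph{isolated} if $e$ is even or infinite, or if
\[2w+\max(2r-1,0)<e.\]
Classes which are not isolated exist exactly when $e$ is odd and $l\ge e$. We say that $\lambda$ lies in a block if $C(\lambda)$ does.

\begin{Theorem}\label{blocks}
Each isolated class forms a block of $\B_{q,l}$. The other classes, if there are any, together form one block.
\end{Theorem}
\begin{proof}
Block idempotents lift to central idempotents over $\mathcal O$. By (G2), each class therefore lies in one block.

Let $\lambda$ belong to an isolated class $(r,w)$, and suppose that $C(\lambda)$ and $C(\mu)$ share a composition factor. By (G3), there are up-down tableaux of shapes $\lambda$ and $\mu$ whose labels agree modulo $e$. The labels of the first are the contents of $\lambda$ together with $(l-|\lambda|)/2$ pairs $\{c,c-1\}$, and similarly for the second. Recall that the $2$-core of $\lambda$ is determined by $\sharp\lambda=\sum(-1)^c$, summed over the contents of its nodes \cite{Col}.

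If $e$ is even or infinite, summing $(-1)^c$ over the labels gives $\sharp\lambda=\sharp\mu$. If $e$ is odd, at most $2w+\max(2r-1,0)<e$ residues occur as labels. Choose a residue $j$ which does not occur, and give $j+1,\dots,j+e-1$ alternating signs, with $+1$ at the residue $0$. The contents of $\lambda$, and those of $\mu$, fill an interval which avoids $j$ modulo $e$ and is empty or contains $0$. Summing the signs over the labels again gives $\sharp\lambda=\sharp\mu$. Thus $\mu$ belongs to the same class.

Take the central idempotent of $\B_{q,l}/\rad\B_{q,l}$ which selects the composition factors of the $C(\lambda)$ in this class, and lift it to $\mathcal O$. Over $K$ the lift acts as $1$ on these $C(\lambda)$ and as $0$ on all others. So it is the block idempotent of (G2), and in particular it is central. Hence the class is a block.

Now suppose that $(r,w)$ is not isolated and $r\ge2$. The partition $\rho_r+(2w)$ of $l$ has $\beta$-numbers $0,1,3,\dots,2r-1,2r+1+2w$. Lower the last one by $e$, obtaining an even number which is at least $2$. Then raise one of $2r-1$ and $2r-3$ by $e$ to an unoccupied position. The new partition lies in the same block of the quotient $H_l$. Its $2$-core is $\rho_{r-4}$ if $r\ge4$, and $\rho_{3-r}$ otherwise. Its class cannot be isolated. By induction, $(r,w)$ lies in the same block as the unique class with $r\le1$.
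\end{proof}

\section{Eleven algebras}
In this section we study the algebras which will appear as blocks. A path is denoted by its sequence of vertices.

\begin{Defn}\label{list}
We define $\Gamma_1,\dots,\Gamma_{11}$ as follows.
\begin{itemize}
\item $\Gamma_1=\Bbbk$, and $\Gamma_2$, $\Gamma_3$ are the path algebras of $h\to v$ and $h\to o\to v$.
\item $\Gamma_4$ has arrows $ts,st,to,os$ and relations $tsts=tos$, $stst=sto=ost=0$.
\item $\Gamma_5$ has arrows $ax,bx,xp',py,yb,yd,xy$ and relations $ybx=axy=bxy=xyb=xyd=0$.
\item $\Gamma_6$ has arrows $ah,bh,ho,hm,ov,mv,vc,vd$ and relations $hmv=hov$, $aho=ovd=0$.
\item $\Gamma_7=\Bbbk[x,y]/(x,y)^2$.
\item $\Gamma_8$ has arrows $to,ot$ and a loop at $t$. All paths of length two except $tot$ vanish.
\item $\Gamma_9$ has arrows $ts,st,tx,xp',py,ys,xy$ and relations $tsts=stst=ystx=txy=xys=0$.
\item $\Gamma_{10}$ has the quiver of $\Gamma_6$ and relations $hmv=aho=ovd=0$.
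\item $\Gamma_{11}$ has arrows $ah,bh,hm,mo,om,mv,vc,vd$ and relations $hmv=omo=ahmo=omvd=0$.
\end{itemize}
\end{Defn}

\begin{Lemma}\label{cover}
The quotient $\Gamma$ of $\Gamma_9$ by the arrow $xy$ is tame.
\end{Lemma}
\begin{proof}
The universal cover $R$ of $\Gamma$ is a tree, with covering group $\mathbb Z$. It consists of a line $\cdots\to t_i\to s_i\to t_{i+1}\to\cdots$ with arms $t_i\to x_i\to p_i'$ and $p_i\to y_i\to s_i$. The relations are the paths of length three on the line and the paths from $y_i$ to $x_{i+1}$. Let $\chi$ be its Tits form. Let $\delta_0$ have coordinates $1,3,3,1$ at $s_0,t_1,s_1,t_2$, coordinate $2$ at $x_1,y_1$, and coordinate $1$ at $p_1,p_1'$. Then $\chi(\delta_0)=0$. So $R$ has a finite convex subcategory of infinite type, and $\Gamma$ has infinite type by push-down.

Let $\delta\neq0$ be a non-negative real vector with finite connected support, such that $\partial\chi/\partial x_i\le0$ at $\delta$ for all $i$ in the support. We claim that $\delta$ is a multiple of a translate of $\delta_0$.

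The support meets the line, since $\chi$ is positive definite on an arm. Let $z_1,\dots,z_n$ be the successive nonzero coordinates on the line, and let $u_k$ be the coordinate at the adjacent vertex of the $k$th arm. Put $z_k=u_k=0$ for other $k$. A relation joins the $k$th arm to the arm $k^*$, where $k^*=k\pm1$. The hypothesis on the arms gives
\begin{equation}\label{i1}
\tfrac32u_k+u_{k^*}\le z_k\quad\text{whenever }u_k>0.
\end{equation}
In particular $u_k\le\frac23z_k$ for all $k$. The hypothesis on the line gives
\begin{equation}\label{i2}
2z_k+z_{k-3}+z_{k+3}\le z_{k-1}+z_{k+1}+u_k\qquad(1\le k\le n).
\end{equation}
Taking $k=1$ and $k=n$, we get $z_2\ge\frac43z_1+z_4$ and $z_{n-1}\ge\frac43z_n+z_{n-3}$. This excludes $n=1,2,5$. If $n\ge6$, summing \eqref{i2} gives $\frac43\sum z_k\le z_2+z_3+z_{n-2}+z_{n-1}$, which is impossible.

Let $n=3$. By symmetry we may assume $2^*=3$. We have $u_2\ge\frac54z_2-z_3$. If $u_3=0$, then $z_3\le\frac12z_2$, so $u_2\ge\frac34z_2$. If $u_3>0$, then $z_2\ge2z_3-u_3\ge\frac43z_3+\frac23u_2$, so $u_2\ge z_2$. Both contradict \eqref{i1}.

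Let $n=4$. If $u_3=0$, then $\frac43(2z_3-z_4)\le\frac43z_2\le z_1+z_3\le2z_3-\frac43z_4$, which is impossible. So $u_3>0$, and likewise $u_2>0$. Put $Z=z_2+z_3$ and $Z'=z_1+z_4$. By \eqref{i2},
\[Z\ge3Z'-u_1-u_4\ge\tfrac73Z',\qquad u_2+u_3\ge Z-Z'.\]
If $2^*=3$, then \eqref{i1} gives $u_2+u_3\le\frac25Z$, whereas $Z-Z'\ge\frac47Z$. Hence $2^*=1$ and $3^*=4$, and
\[\tfrac23Z-\tfrac13(u_1+u_4)\le u_2+u_3\le\tfrac23(Z-u_1-u_4).\]
So $u_1=u_4=0$, and every inequality used in the last display is an equality. Solving these equalities proves the claim.

It follows that $\chi\ge0$ on non-negative vectors. Otherwise, minimize $\chi$ on the standard simplex of a large finite subtree, and restrict the minimizer to a component of its support. All partial derivatives on that component are negative, contrary to the claim.

We now apply a theorem of Skowro\'nski \cite{Sk}, also stated in \cite{Pa}. An algebra is of polynomial growth, and so not wild, if it has a strongly simply connected Galois covering with no periodic line and no convex hypercritical or pg-critical subcategory. The tree $R$ has no periodic line, because its only infinite line carries relations. The Tits form of a hypercritical algebra is negative on some non-negative vector, which we have excluded. A pg-critical tree algebra contains a convex critical subcategory of type $\widetilde D$ \cite{NS}. This has a positive integral radical vector with coordinates at most $2$, which the claim excludes.
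\end{proof}

\begin{Prop}\label{types}
The algebras $\Gamma_1,\dots,\Gamma_6$ are of finite type, and $\Gamma_7,\dots,\Gamma_{11}$ are tame.
\end{Prop}
\begin{proof}
This is clear for $\Gamma_1,\Gamma_2,\Gamma_3$. The string algebras $\Gamma_7$ and $\Gamma_8$ have a band, so they are tame \cite{BR}. Over $\Gamma_4$, every indecomposable module except the projective-injective $P(t)$ is killed by $tos$. The quotient by $tos$ is a string algebra without bands, so $\Gamma_4$ is of finite type.

The algebra $\Gamma_6$ satisfies the separation condition. Using the vertices as variables, we have
\begin{align*}4\chi={}&(2b-h)^2+(2c-v)^2+(2a-h+o)^2+(2d-v+o)^2\\&+(2m-h-v)^2+(h+v-o)^2+o^2.\end{align*}
This is positive on nonzero non-negative vectors.

In $\Gamma_{10}$, split $m$ into a sink $m_1$ and a source $m_2$. We get a tree algebra, and the second line of the above formula becomes $(2m_1-h)^2+(2m_2-v)^2+(h-o)^2+(v-o)^2$. So it is not wild. Omitting $a$ and $d$ leaves a path algebra of type $\widetilde D_6$, so it is tame.

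If the relations $ahmo$ and $omvd$ are dropped from $\Gamma_{11}$, the result is a clannish algebra, with special loops accounting for the pairs $\{a,b\}$ and $\{c,d\}$. Hence $\Gamma_{11}$ is not wild \cite{CB}. It has infinite type by Lemma~\ref{crit}(1), applied to the quiver
\[\{c,d\}\leftarrow v\leftarrow m\to o\to m'\leftarrow h\leftarrow\{a,b\}\]
of type $\widetilde D_8$, where both $m$ and $m'$ lie over $m$.

Finally, let $M$ be a module over $\Gamma_5$ or $\Gamma_9$. Let $X_0\subset M_x$ be the sum of the images of the arrows into $x$, and let $Y_1\subset M_y$ be the common kernel of the arrows out of $y$. We can choose decompositions $M_x=X_0\oplus X_1$ and $M_{p'}=P'_0\oplus P'_1$ respected by $xp'$. Dually, we can choose $M_p=P_0\oplus P_1$ and $M_y=Y_0\oplus Y_1$ respected by $py$. The arrow $xy$ kills $X_0$ and has image in $Y_1$. So $P'_1\leftarrow X_1\to Y_1\leftarrow P_1$ is a direct summand of type $A_4$, with a complement killed by $xy$. We may therefore factor out $xy$. For $\Gamma_9$, apply Lemma~\ref{cover}. For $\Gamma_5$, splitting $b$ leaves two path algebras of type $D_4$.
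\end{proof}

\section{Basic algebras of the small blocks}
For a class $(r,w)$ we write $o=\rho_r$, $n=|o|$, $h=o+(2)$ and $v=h^t$. If the class is isolated, then all its partitions are $e$-cores unless $e$ is even and $e\le2w$.

\subsection{Weight at most one and degree at most four}
\begin{Prop}\label{w1}
The block of an isolated class $(r,0)$ has basic algebra $\Gamma_1$. For an isolated class $(r,1)$ with $e\ne2$, it is $\Gamma_2$ if $r=0$ and $\Gamma_3$ otherwise. For $(r,1)$ with $e=2$, it is $\Gamma_7$ if $r=0$ and $\Gamma_8$ otherwise.
\end{Prop}
\begin{proof}
The case $w=0$ is clear. For $w=1$ we work in $A_l$, and omit $o$ at the end if $r=0$. If $e\ne2$, Pieri's rule and \eqref{red} give $\Delta(o)=o|v$, and so $\nabla(o)=h|o$. Lemma~\ref{basis} gives $\Gamma_3$.

If $e=2$, put $t=S^h\cong S^v$. In the same way $\Delta(o)=o|t$ and $\nabla(o)=t|o$. The local algebra $\End P(t)$ has dimension $3$, and the other Cartan numbers are $1$. It is the reduction of an order in $\End_K(P(h)\oplus P(v))$, which is the algebra of triangular $2\times2$ matrices. So $1,x,x^2$ are linearly dependent for each of its elements $x$. It is therefore $\Gamma_7$ and not $\Bbbk[x]/(x^3)$. The other relations of $\Gamma_8$ follow from the Cartan numbers.
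\end{proof}

\begin{Prop}\label{small}
The basic algebra of $\B_{q,3}$ is $\Gamma_4$ if $e=3$. That of $\B_{q,4}$ is $\Gamma_9$ if $e=3$, and $\Gamma_5$ if $e\ge5$.
\end{Prop}
\begin{proof}
For $e=3$ put $t=S^{(l)}$ and $s=S^{(1^l)}$. Let $l=3$ and $o=(1)$. Then $\omega_o$ is a nonzero map $Y_s\to Y_t$, so $\Delta(o)=o|s$ and $\nabla(o)=t|o$. Lemma~\ref{basis} gives the quiver and the zero relations of $\Gamma_4$, and shows that $tsts$ is a multiple of $tos$.

If $tsts=0$, then $L(t)$ embeds in $P(t)$. So some nonzero $\zeta\in\B_{q,3}$ satisfies $\zeta T_i=q\zeta$ and $\zeta\cu\ca=0$. As a right $H_3$-module, $\B_{q,3}\cong H_3\oplus Y_s^{\oplus3}$, so $\zeta$ is a multiple of $\sum_gq^{\ell(g)}T_g$. But the product of this sum with $\cu\ca$ is a combination of three distinct basis diagrams with nonzero coefficients. Hence $tsts\neq0$, and rescaling an arrow gives $\Gamma_4$.

Let $l=4$. Put $x=(2)$, $y=(1,1)$, $p=(3,1)$, $p'=(2,1,1)$, $a=(4)$, $b=(2,2)$ and $d=(1^4)$. By Lemma~\ref{first}, $L(x)_4=S^p$ and $L(y)_4=S^{p'}$. Thus $\Delta(x)=x|p'$, and $\rad\Delta(y)$ is $b\oplus d$ if $e\ge5$ and $Y_s=s|t|s$ if $e=3$. Since $\dim N=\dim L(y)_4$, we have $\Delta(\emptyset)=\emptyset|y$. Apply (S2) and Lemma~\ref{basis}, and omit $\emptyset$. The path $x\emptyset y$ becomes an arrow which spans an ideal. The paths $ybx$ and $ystx$ vanish because $P(y)=\Delta(y)$. For $e=3$, the paths $tsts$ and $stst$ vanish because $[P(t):L(s)]=[P(s):L(t)]=1$. The remaining paths are exactly the basis of Lemma~\ref{basis}.
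\end{proof}

\subsection{A commutation formula}
In this subsection $e\ne2$. For an $H_k$-module $V$ put $\F V=V\otimes_{H_k}H_{k+2}$. The centralizer of $H_k$ in $H_{k+2}$ acts on $\F V$ by left multiplication on the second factor. Let $L_1=0$ and $L_{i+1}=T_iL_iT_i+T_i$ be the Jucys--Murphy elements of the Hecke algebra. With $T=T_{k+1}$, the centralizer contains
\[\sy=\frac{T+q^{-1}}{[2]},\qquad\al=\frac{q-T}{[2]},\qquad\omega=(1+qT)L_{k+1}(T-q).\]
Let $\tau:H_{k+2}\to H_k$ be the projection along the standard basis elements outside $H_k$. It is a Frobenius form, and $\tau(zg)=\tau(gz)$ if $z$ centralizes $H_k$. We also write $\tau$ for the induced map $\F V\to V$.

For an $A$-module $M$, define $H_{k+2}$-homomorphisms $\alpha:\F M_k\to M_{k+2}$ and $\beta:M_{k+2}\to\F M_k$ by
\[\alpha(\eta\otimes g)=\eta\ca g,\qquad\tau\beta(\eta)=\eta\cu.\]

\begin{Lemma}\label{comm}
On $\F M_k$ we have $\beta\alpha=\omega-\F(\alpha)\,\sy\sigma\al\,\F(\beta)$, where $\sy\sigma\al$ acts on $\F^2M_{k-2}$. The last term is absent if $k<2$.
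\end{Lemma}
\begin{proof}
It suffices to compare the values on $\eta\otimes g$ after applying $\tau$. Each of the three terms is then right $H_k$-linear. Each is multiplied by $-q^{-1}$ when $g$ is replaced by $Tg$, and by $q$ when $g$ is replaced by $gT$. So we may assume that $g$ is one of the double coset representatives $1,T_k,\sigma$ for $\mathfrak S_k\times\mathfrak S_2$. By \eqref{rel}, $\beta\alpha$ gives $0$, $-q\eta$ and $-\eta\cu\ca$.

The element $\omega$ is supported on the double coset of $T_k$, and its component in $H_{k+1}$ is $-qL_{k+1}$. As $\tau(L_{k+1}T_k)=1$, it gives $0$, $-q\eta$ and $0$.

Write $\beta(\eta)=\sum\eta_i\otimes g_i$ with $g_i\in H_k$. The last term gives $\alpha\big(\sum\eta_i\otimes\tau(\sy\sigma\al g_ig)\big)$. Since $\sy\sigma\al g_i$ is supported on the double coset of $\sigma$, this vanishes unless $g=\sigma$. In that case only the component of $g_i$ in $H_{k-2}\otimes H_2$ contributes. Using $\sigma T_{k\pm1}=T_{k\mp1}\sigma$, we find
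\[\tau(\sy\sigma\al g_i\sigma)=\tau'(g_i\sy')\,\al',\]
where the primes refer to $H_{k-2}\subset H_k$. So the value is $\eta\sy'\cu\ca\al'=\eta\cu\ca$.
\end{proof}

On $\F^2V$, where $V$ is an $H_n$-module, we abbreviate $T_{n+i}$ and $L_{n+i}$ to $T_i$ and $L_i$. Thus $\sigma=T_2T_1T_3T_2$, and we have operators $\sy_i,\al_i,\omega_i$ for $i=1,3$. For an $e$-core $\mu$, write $X[\mu]=\Hom(S^\mu,X)$. We say that a factor $i$ of a module \emph{generates} a factor $j$ if some path from $i$ to $j$ acts nontrivially.

\begin{Lemma}\label{ribbon}
Let $e\ge5$ and let $\lambda\subset\lambda'\subset\mu$ be $e$-cores. Suppose that $\lambda'/\lambda$ and $\mu/\lambda'$ are vertical dominoes and that $\mu/\lambda$ is a translate of $(2,2,1)/(1)$. Then $\lambda'$ and $\mu$ are factors of $\Delta(\lambda)$, and $\lambda'$ generates $\mu$.
\end{Lemma}
\begin{proof}
Take $l=|\mu|$. By Lemma~\ref{first} there are nonzero maps $L(\mu)\to\Delta(\lambda')\to\Delta(\lambda)$. Let $u$ span the line $(\F S^{\lambda'})[\mu]$ in $(\F^2S^\lambda)[\mu]$. The latter is $S^{(2,2)}\oplus S^{(2,1,1)}$ as an $H_4$-module. Since $\Delta(\lambda)_l=S^\lambda\circ N$ and $N=S^{(2,1,1)}$, the composite vanishes only if $u\in S^{(2,2)}$.

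Now $u$ is a joint eigenvector of the $L_i$, with contents $(0,-1,2,1)$ up to a common shift. Neither $2$ nor $3$ is congruent to $0$ or $\pm1$ modulo $e$. So the usual intertwiners produce eigenvectors in $H_4u$ with contents $(0,2,-1,1)$ and $(2,0,-1,1)$. Hence $\dim H_4u\ge3$ and $u\notin S^{(2,2)}$.
\end{proof}

\subsection{Weight two}\label{wt2}
Let $(r,2)$ be an isolated class with $r\ge1$, and let $e\ne2$. Its partitions of $l=n+4$ are
\[a=o+(4),\quad b=o+(2,2),\quad m=h\cup v,\quad c=b^t,\quad d=a^t.\]
All addable nodes of $o$, $h$ and $v$ have content congruent to $r$ modulo $2$. So two nodes added to one of them, without changing the $2$-core, form a domino. By (S1) and the Littlewood--Richardson rule, the Specht constituents belonging to the class are
\begin{equation}\label{const}
\Delta(o)_{n+2}:\ v;\qquad\Delta(h)_l:\ m;\qquad\Delta(v)_l:\ c,d;\qquad\Delta(o)_l:\ c,m,
\end{equation}
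each occurring once. By \eqref{red}, the constituents in the first three modules lie in the radicals.

For the rest of this section assume also $e\ne4$. Then $e\ge6$, all eight partitions are $e$-cores, and $[2r-1][2r+1][2r+3]\ne0$. Let $W=(\F^2S^o)[m]$, which has dimension $6$. Let $u$ span $(\F S^h)[m]\subset W$. Then $T_1u=qu$, $T_3u=-q^{-1}u$, and $u$ has contents $(r,r+1,-r,-r-1)$. Put $u_{\sy\al}=\sy_1\al_3T_2u$, and define $u_{\sy\sy},u_{\al\sy},u_{\al\al}$ similarly.

\begin{Lemma}\label{six}
The vectors $u,\sigma u,u_{\sy\sy},u_{\sy\al},u_{\al\sy},u_{\al\al}$ form a basis of $W$. The vector $\xi=(\omega_3-\sigma\omega_1)u_{\al\al}$ satisfies
\[\xi=q^{2r+2}[2]\,\sigma u-q[2]^2[2r+2]\,u_{\al\sy},\qquad\omega_1\xi=q^2[2]^3[2r][2r+3]\,u_{\sy\sy}.\]
\end{Lemma}
\begin{proof}
We first compute in the affine Hecke algebra module $\widetilde W$ induced from $\Bbbk u$, which has these six vectors as a basis. It is defined over $\mathbb Z[q^{\pm1},[2]^{-1}]$, so in verifying identities we may invert $\kappa=q-q^{-1}$. Put $X_i=1+\kappa L_i$. Then $X_{i+1}=T_iX_iT_i$, a content $j$ gives the eigenvalue $q^{2j}$, and
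\[\omega_i=\omega_i\al_i=\kappa^{-1}[2]\,\sy_i(X_{i+1}-q^2X_i).\]
From $X_3T_2=T_2X_2+\kappa X_3$, $X_2T_2=T_2X_3-\kappa X_3$ and $\sigma T_2=\kappa\sigma+T_2T_1T_3$ we obtain
\begin{align*}
\omega_3u_{\al\al}&=-q[2][2r+3]u_{\al\sy},&\omega_1u_{\al\al}&=-[2]\big(q[2r+1]u_{\sy\al}+q^{-2r}u\big),\\
\omega_1u_{\al\sy}&=-q[2][2r+1]u_{\sy\sy},&\sigma u_{\sy\al}&=\kappa\sigma u-u_{\al\sy}.
\end{align*}
These give the formula for $\xi$.

Next, $\omega_1\sigma u=-q[2]^2\kappa^{-1}\sy_1\sy_3X_1\sigma u$ and $X_1\sigma=T_2(T_1-\kappa)T_3(T_2-\kappa)X_3$. Expand this product and note that $\sy_1\sy_3$ kills $\sigma u$. We get $\sy_1\sy_3X_1\sigma u=q^{-2r}\kappa(1+q^{-2})u_{\sy\sy}$, so that
\[\omega_1\sigma u=-q^{-2r}[2]^3u_{\sy\sy}.\]
The formula for $\omega_1\xi$ follows from $[2r+2][2r+1]-[2]=[2r][2r+3]$.

It remains to show that $\widetilde W$ is simple, for then $\widetilde W\cong W$. As an $H_4$-module it is $S^{(3,1)}\oplus S^{(2,1,1)}$, with $u_{\sy\sy}$ in the first summand and $u_{\al\al}$ in the second. The formulas above show that $\omega_1\omega_3u_{\al\al}$ is a nonzero multiple of $u_{\sy\sy}$. Put
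\[\omega_i'=\al_i(L_{i+1}-q^{-2}L_i+q^{-1})=\kappa^{-1}\al_i(X_{i+1}-q^{-2}X_i).\]
Then $\omega'_i=\omega'_i\sy_i$, and the same calculation gives $\omega_1'\omega_3'u_{\sy\sy}=q^{-2}[2r-1][2r+1]u_{\al\al}\neq0$. So neither summand is a submodule.
\end{proof}

\begin{Prop}\label{w2}
Let $(r,2)$ be isolated, with $r\ge1$ and $e\notin\{2,4\}$. The basic algebra of its block is $\Gamma_{11}$ if $e\mid2r$, is $\Gamma_{10}$ if $e\mid2r+2$, and is $\Gamma_6$ otherwise.
\end{Prop}
\begin{proof}
By \eqref{const}, $\Delta(h)=h|m$ and $\rad\Delta(v)=c\oplus d$. By Lemma~\ref{ribbon}, the factors of $\Delta(o)$ are $o,v,c$ and possibly $m$, and $v$ generates $c$.

Let $M=P(h)$. It has a submodule $\Delta(o)$ with quotient $\Delta(h)$. So $M_n=S^o$ and $M_{n+2}=S^h\oplus\al\F S^o$. The summand $S^h$ generates $M$, so $\beta$ is nonzero on it, and we use $\beta$ to embed it in $\F S^o$. On the other summand $\beta=\omega_1$, by Lemma~\ref{comm}.

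The map $\alpha$ sends $(\al_3\F M_{n+2})[m]=\Bbbk u\oplus\Bbbk u_{\al\al}$ onto $M_l[m]$, which has dimension $2$ by \eqref{const}. Thus $\alpha(u)$ and $\alpha(u_{\al\al})$ form a basis, and the second spans $\Delta(o)_l[m]$. We have $\omega_3u=0$, since $S^m$ does not occur in $S^h\circ\triv$. Lemma~\ref{comm} now gives
\[\beta\alpha(u)=-\sigma u,\qquad\beta\alpha(u_{\al\al})=\xi.\]
As $S^m$ does not occur in $\Delta(v)_l$, the module $L(m)$ is a factor of $\Delta(o)$ exactly when $\alpha(u_{\al\al})$ lies in the radical. This means $\omega_1\xi=0$, that is, $e\mid2r$. Also, $L(m)$ embeds in $P(h)$ exactly when $\xi$ and $\sigma u$ are proportional, that is, when $e\mid2r+2$.

Suppose $e\nmid2r$. Then $\Delta(o)=o|v|c$ and $\nabla(o)=b|h|o$. Lemma~\ref{basis} gives the quiver of $\Gamma_6$ and the relations $aho=ovd=0$, and shows that $hmv$ is a multiple of $hov\ne0$. We have $hmv=0$ exactly when $hm$ spans a submodule of $P(h)$. After rescaling we obtain $\Gamma_{10}$ or $\Gamma_6$ as stated.

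Suppose $e\mid2r$. As $\xi\neq0$, the factor $m$ of $\Delta(o)$ generates $v$. So $\Delta(o)=o|m|v|c$ and $\nabla(o)=b|h|m|o$. A path from $m$ to $v$ through $o$ acts as zero on $\Delta(o)$. Hence one arrow $mv$ serves for both $\Delta(o)$ and $\nabla(v)$, and dually for $hm$. By Lemma~\ref{basis}, a basis is given by the paths in the quiver of $\Gamma_{11}$ which avoid its four relations. In particular $omo=ahmo=omvd=0$, and $hmv=\gamma\,hmomv$ for a scalar $\gamma$. Replacing the arrow $hm$ by $hm-\gamma\,hmom$ gives $\Gamma_{11}$.
\end{proof}

\section{Wild blocks}
We now show that the blocks not treated in section~5 are wild.

\subsection{Weight at least three}
\begin{Lemma}\label{rows}
Over $K$, suppose that $[\Delta(\lambda):L(\mu)]\neq0$ and $\mu_1>\dots>\mu_{k+1}$. Then $\lambda_i=\mu_i$ for $i\le k$.
\end{Lemma}
\begin{proof}
By (G3), some up-down tableau of shape $\lambda$ has as its labels the contents of $\mu$, read along successive rows. Suppose that it has so far followed this reading, and that the next label $j$ comes from a row $i\le k$. Each removable node has content $j-1$, or content at least $\mu_{i-1}-i+1\ge j+2$. So the step must add a node. Thus the tableau first builds $(\mu_1,\dots,\mu_k)$. All later labels are at most $\mu_k-k-2$, so they cannot change these rows.
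\end{proof}

\begin{Prop}\label{w3}
A block containing a class $(r,w)$ with $w\ge3$ is wild.
\end{Prop}
\begin{proof}
By idempotent truncation we may assume $w=3$. We first show that, over $K$, the basic algebra of the block has a wild tree algebra as a quotient.

Let $\Lambda$ be its quotient by the vertices of degree less than $l-2$. By (G1) and Lemma~\ref{basis}, $\Lambda$ has an arrow $\lambda\to\mu$ for each vertical domino $\mu/\lambda$ with $\mu\vdash l$, and an arrow $\mu\to\lambda$ for each horizontal one. Its relations are the paths of length two whose middle vertex has degree $l$.

Let $r=0$. Then $\Lambda$ maps onto the path algebra of the wild tree with arrows from $(4,2)$ and $(2^3)$ to $(2,2)$, from $(2,2)$ to $(3,3)$ and $(2,2,1,1)$, and from $(4,2)$ to $(4)$.

For $r\ge1$ we use the notation of subsection~\ref{wt2}. Let $m_1,m_2$ be the two partitions obtained by adding a horizontal domino to $m$. Then $\nabla(m)$ has shape $m_1\to m\leftarrow m_2$.

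Let $r=1$, so that $h=(3)$. The constituents of $\Delta(h)_7$ are $(5,1,1)$, $(4,2,1)$, $(4,1^3)$ and $g=(3,2,1,1)$. Lemma~\ref{rows} excludes all of them as composition factors, so $\Delta(h)=h|m$. We have $\Delta(b)=b|g$. Also $P(g)$ is simple, by Lemma~\ref{rows} applied to $g^t$. Together with Proposition~\ref{w2}, this shows that $P(b)/\rad\Delta(o)$ has the shape of a tree with arrows $bg,bh,ho,hm$. Glue it to $\nabla(m)$ along $m$. The resulting tree properly contains $\widetilde D_5$, and its vertices are distinct. Its path algebra is a quotient by Lemma~\ref{crit}(4).

Let $r\ge2$. Let $m_3$ and $m_4$ be obtained by adding a vertical domino to the second and first column of $m$. For $i=1,2$ there is a local $\Lambda$-module $M_i$ with head $m_i$ and radical $\Delta(m)$. The $\Lambda$-module $\rad\Delta(h)$ has $m$ as its only factor of degree $l-2$. It has no factor $m_1$ or $m_2$, by Lemma~\ref{rows}. So the submodule generated by $m$ is a direct summand. This summand contains $m_3$ by Lemma~\ref{ribbon}, but not $m_4$, since $m_4/h$ is a column. Hence $\Delta(h)$ has a quotient $M_3=h|m|m_3$.

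The quotient algebra acting faithfully on $M_1\oplus M_2\oplus M_3$ has arrows from $m_1,m_2,h$ to $m$ and from $m$ to $m_3,m_4$, with the single relation $hmm_4=0$. Its Tits form equals $-1$ on the vector with $4$ at $m$, with $2$ at each $m_i$ and with $1$ at $h$. So it is wild.

In each case the block over $K$ maps onto $\Gamma\otimes_\Bbbk K$ for a wild $\Bbbk$-algebra $\Gamma$. This map is defined over a finite extension of the fraction field of $\mathcal O$. Over the valuation ring of that extension, the image of the integral form of our block is an order. Its reduction is a quotient of our block and a degeneration of $\Gamma$. It is wild by \cite{Ge}.
\end{proof}

\subsection{Small quantum characteristic}
\begin{Prop}\label{e2}
If $e=2$, the block of $(r,2)$ is wild.
\end{Prop}
\begin{proof}
Let $r\ge1$. The corresponding block of $H_l$ is a Rouquier block of weight two. Since the characteristic is not $2$, its five Specht modules have factors $\{1\},\{2\},\{1,2\},\{2\},\{1\}$ \cite{JLM}. So its Cartan matrix is $\left(\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\right)$. This forces arrows in both directions and a loop at each vertex, and these form a $4$-cycle in the separated graph. Our block is connected and has further vertices, so another edge meets this cycle. Apply Lemma~\ref{crit}(2).

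Let $r=0$, and let $D=\Bbbk\eta$ be the simple $H_2$-module. The simple $H_4$-modules $1$ and $2$ have dimensions $1$ and $2$, and each occurs twice in the self-dual module $M=D\circ\sgn=D\circ\triv$. By Frobenius reciprocity, each occurs once in its head. The vector $\zeta=\sum_gq^{\ell(g)}\eta\ca T_g$, summed over the six minimal coset representatives, spans a copy of $1$. Its image under the projection $M\to1$ is $\sum q^{2\ell(g)}=2\ne0$. Therefore $M=1\oplus(2|1|2)$.

By \eqref{rel}, $\zeta\cu=-q^2(1+q^2)^2\eta=0$. So $L(D)_4$ is a nonzero quotient of $2|1|2$ which embeds in $M$. Its dimension is at most $3$, because $L(D)$ is a factor of $\Delta(\emptyset)$. Thus $L(D)_4$ is the simple module $2$, and $\ker\omega_D=1\oplus(1|2)$. There are two arrows $D\to1$ and an arrow $2\to1$. Apply Lemma~\ref{crit}(2).
\end{proof}

\begin{Prop}\label{e4}
If $e=4$, the block of $(r,2)$ is wild.
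\end{Prop}
\begin{proof}
Let $1,2,3$ be the simple modules in the block of $H_l$ with $4$-core $\rho_r$. The duality interchanges $1$ and $3$.

Let $r=0$, $x=(2)$ and $y=(1,1)$. Then $\omega_x:Y_2\to Y_1\oplus S^{(2,2)}$ and $\omega_y:Y_3\oplus S^{(2,2)}\to Y_2$ are nonzero. So $\Delta(x)=x|3|2$ and $\rad\Delta(y)=3\oplus S^{(2,2)}$. As $\dim L(y)_4=3$, we have $\Delta(\emptyset)=\emptyset|y$. Over $\B_{q,4}$, the factors of $P(x)$ are therefore $x,3,2,y$. There is no nonzero path from $3$ to $y$. The paths from $2$ to $y$ span a line and factor through $1$, since $\nabla(y)=2|1|y$. So there is an arrow $x\to y$. The arrows
\[1\to x,\quad1\to2,\quad1\to y,\quad x\to y,\quad x\to3,\quad y\to3,\quad2\to3\]
form $\widetilde D_7$ in the separated graph, and $(2,2)\to x$ enlarges it.

Let $r\ge1$. By \eqref{const}, \eqref{red} and Lemma~\ref{ribbon} over $K$, we have $\Delta(h)=h|m$ and $\rad\Delta(v)=Y_3$, and the factors of $\Delta(o)$ are $o,v,3,2$ and possibly $m$. The module $N$ is a quotient of $\sgn\circ\sgn$, and hence of the projective $H_4$-module with Specht constituents $(2,1,1)$ and $(1^4)$. So the component of $S^o\circ N$ with $4$-core $o$ is a quotient of the projective module with constituents $c$ and $d$, which is $Y_3$. Thus $3$ generates $2$ in $\Delta(o)$. Dually, $2$ generates $1$ in both $\nabla(o)$ and $\nabla(h)$.

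By (S3), $P(3)=Y_3$, and $P(2)$ has sections $Y_2$, $\Delta(h)$ and $\Delta(o)$. Put $M=P(2)/\rad\Delta(o)$. Its factors are $2,1,3,\bar2,h,m,o$, where $\bar2$ is the second copy of $2$. The factor $3$ generates the submodule $3|\bar2$. The factor $1$ generates $\bar2,h,m,o$, and $h$ generates $m$. After truncating to omit the vertex $3$, the module $M$ therefore has arrows
\[2\to1\to\bar2,\qquad1\to h\to m,\]
and an arrow to $o$ from one of $1,h,m$. The same truncation of $(M/(3|\bar2))^*$ has arrows $m\to v\to2$, and an arrow from $o$ to $2$, $v$ or $m$ respectively.

Glue the socle of the second module to $\bar2$. In the three cases, the resulting tree properly contains $\widetilde D_4$, properly contains $\widetilde D_5$, or is a star with arms of lengths $1,3,4$. All three trees are wild. Apply Lemma~\ref{crit}(4).
\end{proof}

\begin{Prop}\label{l5}
If $e\in\{3,5\}$, then $\B_{q,5}$ is a single wild block.
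\end{Prop}
\begin{proof}
It is a single block by Theorem~\ref{blocks}.

Let $e=5$, and let $1,\dots,4$ be the simple modules in the block of hook partitions of $5$. Put $h=(3)$, $\rho=(2,1)$ and $v=(1^3)$. On this block, $\omega_h$, $\omega_\rho$ and $\omega_v$ are maps $Y_2\to Y_1$, $Y_3\to Y_2$ and $Y_4\to Y_3$. The first and third are nonzero, because by Pieri's rule their other block components vanish. Lemma~\ref{first} gives arrows $h\to3$, $v\to4$, $v\to(2,2,1)$ and their duals.

If the second map is zero, there is an arrow $\rho\to3$. The arrows from $2,4,h,\rho$ to $3$ then form $\widetilde D_4$ in the separated graph, and $2\to1$ enlarges it. Otherwise there are arrows $\rho\to4$ and $1\to\rho$. Then
\[1\to h,\quad1\to\rho,\quad1\to2,\quad3\to2,\quad3\to4,\quad\rho\to4,\quad v\to4\]
form $\widetilde D_7$, and $(3,2)\to h$ enlarges it.

Let $e=3$, and factor out the vertex of degree $1$. Put $t=S^{(3)}$ and $s=S^{(1^3)}$. Let $1,2,3,4$ be the simple Specht modules of shapes $(5),(2,1^3),(4,1),(1^5)$. Then $S^{(2,2,1)}$ has factors $1,2$, and $S^{(3,2)}$ has factors $3,4$. By Frobenius reciprocity, $1$ is neither a submodule nor a quotient of $s\circ\sgn$, so $s\circ\sgn=(2|1|2)\oplus4$. Lemma~\ref{first} now gives
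\[\rad\Delta(s)=(1|2)\oplus4,\qquad\rad\Delta(t)=S^{(3,1,1)}.\]
By (S2) and (S3), $P(2)=Y_2$, while $P(1)$ and $P(4)$ have a submodule $\Delta(Y_t)$ with quotients $Y_1$ and $Y_4$.

Truncate to the vertices $1,2,4$. Then $\Delta(Y_t)$ becomes $(1|2)\oplus4$. The Hecke quotient provides an arrow $1\to2$ and a loop at $4$. There is an arrow $1\to4$, since $4$ occurs in $P(1)$ but not in $P(2)$. There is an arrow $4\to1$, since the only factor $2$ of $P(4)$ is generated by its factor $1$. Finally, $\rad\End P(1)$ has dimension $2$. Within it, the paths through $4$ vanish and the paths through $2$ span a line, so there is a loop at $1$. The separated graph thus contains a $4$-cycle and a further edge meeting it.
\end{proof}

\section{Representation type of the periplectic $q$-Brauer category and its endomorphism algebras}
We can now state the main result.

\begin{Theorem}\label{main}
Let $\Bbbk$ be an algebraically closed field of characteristic not $2$, let $q\in\Bbbk^\times$ and $l\ge1$. The blocks of $\B_{q,l}$ are those of Theorem~\ref{blocks}.
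\begin{itemize}
\item[(1)] The block of an isolated class $(r,w)$ is wild except in the following cases.
\[\begin{array}{c|l|c|c}
w&\text{condition}&\text{basic algebra}&\text{type}\\\hline
0&\text{none}&\Gamma_1&\text{simple}\\
1&e\ne2,\ r=0&\Gamma_2&\text{finite}\\
1&e\ne2,\ r\ge1&\Gamma_3&\text{finite}\\
1&e=2,\ r=0&\Gamma_7&\text{tame}\\
1&e=2,\ r\ge1&\Gamma_8&\text{tame}\\
2&e\ge5,\ r=0&\Gamma_5&\text{finite}\\
2&e\ge5,\ r\ge1,\ e\nmid2r,\ e\nmid2r+2&\Gamma_6&\text{finite}\\
2&e\ge5,\ r\ge1,\ e\mid2r+2&\Gamma_{10}&\text{tame}\\
2&e\ge5,\ r\ge1,\ e\mid2r&\Gamma_{11}&\text{tame}
\end{array}\]
\item[(2)] Let $e$ be odd and $l\ge e$. The remaining block is of finite type with basic algebra $\Gamma_4$ if $(e,l)=(3,3)$. It is tame with basic algebra $\Gamma_9$ if $(e,l)=(3,4)$. Otherwise it is wild.
\item[(3)] The blocks of the category $\B$ are indexed by the $2$-cores if $e$ is even or infinite, and by the parity of the degree if $e$ is odd. Each has a wild finite dimensional idempotent truncation.
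\end{itemize}
\end{Theorem}
\begin{proof}
The basic algebras are given by Propositions~\ref{w1}, \ref{small} and~\ref{w2}, and their types by Proposition~\ref{types}. An isolated class outside the table has $w\ge3$, or has $w=2$ and $e\in\{2,4\}$. Its block is wild by Propositions~\ref{w3}--\ref{e4}.

The block in (2) contains the class with $r\le1$ and $w=\lfloor l/2\rfloor$. So it is wild for $l\ge6$ by Proposition~\ref{w3}, and it is wild for $l=5$ by Proposition~\ref{l5}.

For (3), let $l$ tend to infinity in Theorem~\ref{blocks}. The vertex $\emptyset$ is linked to a vertex of degree $2$ through $\Delta(\emptyset)$. Wildness follows from Proposition~\ref{w3}.
\end{proof}

The eleven algebras are pairwise non-isomorphic. They all occur over every $\Bbbk$, since the values $e=2,3,8$ are always available. Applying the theorem to all blocks of $\B_{q,l}$ gives the following.

\begin{Cor}
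The algebra $\B_{q,l}$ is of finite type if and only if $l=1$, or $l\in\{2,3\}$ and $e\ge3$, or $l\in\{4,5\}$ and $e>l$. It is tame if and only if $(e,l)$ is $(2,2)$, $(2,3)$ or $(3,4)$. In all other cases, and in particular for every $l\ge6$, it is wild.
\end{Cor}

\small
\begin{thebibliography}{EHIS}
\bibitem[AGG]{AGG} {\scshape S. Ahmed, D. Grantcharov and N. Guay}, ``Quantized enveloping superalgebra of type $P$'', \emph{Lett. Math. Phys.} \textbf{111} (2021), Paper No. 84.
\bibitem[Ar]{Ar} {\scshape S. Ariki}, ``Representation type for block algebras of Hecke algebras of classical type'', \emph{Adv. Math.} \textbf{317} (2017), 823--845.
\bibitem[ASS]{ASS} {\scshape I. Assem, D. Simson and A. Skowro\'nski}, \emph{Elements of the representation theory of associative algebras, Vol. 1}, Cambridge University Press, 2006.
\bibitem[BCV]{BCV} {\scshape S. Barbier, A. Cox and M. De Visscher}, ``The blocks of the periplectic Brauer algebra in positive characteristic'', \emph{J. Algebra} \textbf{534} (2019), 289--312.
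\bibitem[BSc]{BSc} {\scshape S. Barbier and L. Schelstraete}, ``Monoidal Gr\"obner systems and categories of affine Brauer type'', arXiv:2609.25159.
\bibitem[Bo]{Bo} {\scshape K. Bongartz}, ``Algebras and quadratic forms'', \emph{J. London Math. Soc.} \textbf{28} (1983), 461--469.
\bibitem[BS]{BS} {\scshape J. Brundan and C. Stroppel}, ``Semi-infinite highest weight categories'', \emph{Mem. Amer. Math. Soc.} \textbf{293} (2024).
\bibitem[Br]{Br} {\scshape T. Br\"ustle}, ``Tame tree algebras'', \emph{J. Reine Angew. Math.} \textbf{567} (2004), 51--98.
\bibitem[BR]{BR} {\scshape M. C. R. Butler and C. M. Ringel}, ``Auslander--Reiten sequences with few middle terms and applications to string algebras'', \emph{Comm. Algebra} \textbf{15} (1987), 145--179.
\bibitem[Col]{Col} {\scshape K. Coulembier}, ``The periplectic Brauer algebra'', \emph{Proc. London Math. Soc.} \textbf{117} (2018), 441--482.
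\bibitem[CE]{CE} {\scshape K. Coulembier and M. Ehrig}, ``The periplectic Brauer algebra II: Decomposition multiplicities'', \emph{J. Comb. Algebra} \textbf{2} (2018), 19--46.
\bibitem[CB]{CB} {\scshape W. Crawley-Boevey}, ``Functorial filtrations II: Clans and the Gelfand problem'', \emph{J. London Math. Soc.} \textbf{40} (1989), 9--30.
\bibitem[EHIS]{EHIS} {\scshape K. Erdmann, T. Holm, O. Iyama and J. Schr\"oer}, ``Radical embeddings and representation dimension'', \emph{Adv. Math.} \textbf{185} (2004), 159--177.
\bibitem[EN]{EN} {\scshape K. Erdmann and D. Nakano}, ``Representation type of Hecke algebras of type $A$'', \emph{Trans. Amer. Math. Soc.} \textbf{354} (2002), 275--285.
\bibitem[Ge]{Ge} {\scshape C. Geiss}, ``On degenerations of tame and wild algebras'', \emph{Arch. Math.} \textbf{64} (1995), 11--16.
\bibitem[JLM]{JLM} {\scshape G. James, S. Lyle and A. Mathas}, ``Rouquier blocks'', \emph{Math. Z.} \textbf{252} (2006), 511--531.
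\bibitem[KT]{KT} {\scshape J. Kujawa and B. Tharp}, ``The marked Brauer category'', \emph{J. Lond. Math. Soc.} \textbf{95} (2017), 393--413.
\bibitem[Ma]{Ma} {\scshape A. Mathas}, \emph{Iwahori--Hecke algebras and Schur algebras of the symmetric group}, University Lecture Series \textbf{15}, Amer. Math. Soc., 1999.
\bibitem[Mo]{Moon} {\scshape D. Moon}, ``Tensor product representations of the Lie superalgebra $\mathfrak p(n)$ and their centralizers'', \emph{Comm. Algebra} \textbf{31} (2003), 2095--2140.
\bibitem[Ne]{Ne} {\scshape J. Nehme}, ``Khovanov algebras for the periplectic Lie superalgebras'', arXiv:2312.08390.
\bibitem[NS]{NS} {\scshape R. N\"orenberg and A. Skowro\'nski}, ``Tame minimal non-polynomial growth simply connected algebras'', \emph{Colloq. Math.} \textbf{73} (1997), 301--330.
\bibitem[Pa]{Pa} {\scshape G. Pastuszak}, ``On covering theory and its applications'', arXiv:2503.03591.
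\bibitem[RS]{RS} {\scshape H. Rui and L. Song}, ``The periplectic $q$-Brauer category'', arXiv:2209.02324.
\bibitem[Sk]{Sk} {\scshape A. Skowro\'nski}, ``Tame algebras with strongly simply connected Galois coverings'', \emph{Colloq. Math.} \textbf{72} (1997), 335--351.
\end{thebibliography}
\end{document}
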